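# Splitting theorems and a complex Frobenius theorem for complex Dirac structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguero and Rubio proved that a complex Dirac structure of constant real index and constant order is locally the product of a presymplectic manifold and a transverse structure. We extend this in three ways. Without any regularity hypothesis, every germ has a largest presymplectic factor of constant rank, and the complementary factor is unique. For constant order and arbitrary real index, we give a normal form along the whole presymplectic leaf and decide exactly when it is a product. In the Levi-flat case, we prove that the transverse structure is a smooth family of holomorphic Poisson structures, unique up to isomorphism. The last result contains Nirenberg's complex Frobenius theorem and the local classification of generalized complex structures by Bailey and Bailey–Gualtieri. Its proof does not use Nash–Moser iteration.

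## 1. Introduction

### 1.1 Notation

Everything is smooth, and we work with germs at a point $m\in M$. A *complex Dirac structure* is a subbundle $L\subset (TM\oplus T^*M)_{\mathbb C}$ that is lagrangian for $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$ and closed under the bracket $[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi$. Following [AR], put
$$E=\mathrm{pr}_{T_{\mathbb C}M}L,\qquad \Delta=E\cap TM,\qquad D=(E+\bar E)\cap TM .$$
The *real index* is $r=\dim (L\cap\bar L)$, the *order* is $s=\operatorname{codim}D$, and the *type* is $k=\frac12(\dim D-\dim\Delta)$. The space $\Delta$ carries the two-form $\omega_\Delta(X,Y)=\operatorname{Im}\xi(Y)$, where $X+\xi\in L$. A section $X+\xi$ is *real-anchored* if $X$ is real.

A two-form $\Omega$ acts by $e^\Omega(X+\xi)=X+\xi+\iota_X\Omega$, and $\mathrm{gr}(\Omega)$ is its graph. The backward image under a map $\phi$ is $\phi^!L$. For a submanifold $Q$ transverse to $E$, we write $L_Q$ for the backward image on $Q$; it is a complex Dirac structure.

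We write $L\cong L'$ if $L=e^B\phi^!L'$ for a base-point preserving diffeomorphism germ $\phi$ and a closed **real** two-form $B$. This is the equivalence used in [AR]. We write $L\sim L'$ if $B$ is allowed to be closed and complex. The relation $\sim$ is much coarser: it forgets $\omega_\Delta$ and the real index.

The constant-rank presymplectic models are
$$P_{a,b}=\mathrm{gr}\Big(i\sum_{j=1}^a dq_j\wedge dp_j\Big)\quad\text{on }\mathbb R^{2a}\times\mathbb R^b\ni(q,p,y).$$

### 1.2 Known results

Aguero and Rubio showed that if the order is constant, then $(\Delta,\omega_\Delta)$ defines a real Dirac structure $\widehat L$ [AR, Thm. 5.1]. Their main theorem is the following.

> **[AR, Thm. 7.1].** If the real index $r$ and the order $s$ are both constant, and $T_mN\oplus\Delta_m=T_mM$, then $L\cong L_N\times P_{\ell,\,r-s}$, where $2\ell$ is the rank of $\omega_\Delta$ at $m$.

This extends the splitting theorem of Abouzaid–Boyarchenko [AB] and parallels those of Weinstein [W] and Blohmann [Bl].

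Bursztyn, Lima and Meinrenken note that their normal form [BLM, Thm. 5.1] extends to complex Dirac structures with a suitable real-anchored section. This is a statement up to $\sim$. For constant order, Aguero proved a splitting of the underlying complex Lie algebroid [A1, Thm. 4.7], and gave normal forms of the type of [BLM] for complex Dirac and complex Poisson structures [A2, §9].

For generalized complex structures ($r=0$), the transverse factor is understood. Bailey [Ba] proved by Nash–Moser iteration that it is holomorphic Poisson. Bailey and Gualtieri [BG] proved that this Poisson germ is unique. They also treat one-parameter families in which every member has complex type at a fixed point. An openness theorem for holomorphic Poisson structures is proved in [BCL].

### 1.3 New results

The conclusion of [AR, Thm. 7.1], with a transverse factor of constant real index and order, implies its hypotheses. So a more general theorem must also find the correct conclusion.

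Call a real function germ $f$ *Hamiltonian* if $L$ has a section $e_f=X_f+\beta+i\,df$ with $X_f$ and $\beta$ real. Let $\mathcal H$ be the space of these germs. The imaginary part of $\langle e_f,e_g\rangle=0$ reads $X_fg=-X_gf$. Hence $\{f,g\}=X_fg$ is skew and independent of the chosen sections. Define
$$F_m=\{X(m): X+\xi\text{ is a real-anchored local section of }L\},$$
$$G_m=\{X(m): X+\xi\text{ is a real local section of }L\},$$
$$2a(L)=\text{rank of the form }\{\cdot,\cdot\}(m)\text{ on }\mathcal H,\qquad b(L)=\dim G_m .$$
These data are invariant under $\cong$.

**Theorem A (no hypotheses).** *Let $L$ be any germ of a complex Dirac structure, and put $a=a(L)$, $b=b(L)$.*

1. *There is a germ $C$, unique up to $\cong$, with $L\cong C\times P_{a,b}$. It has $a(C)=b(C)=0$.*
2. *A decomposition $L\cong C'\times P_{a',b'}$ exists if and only if $a'\le a$ and $b'\le b$.*
3. *The spaces $F_x$ are the tangent spaces of a singular foliation, and $\omega_\Delta$ restricts to a closed form on each leaf. If $T_mN\oplus F_m=T_mM$, then $L\sim L_N\times P_{0,\dim F_m}$, and $L_N$ is independent of $N$ up to $\sim$.*

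For a complexified real Dirac structure, $b$ is the dimension of the leaf. For the graph of $i\pi$, with $\pi$ a real Poisson structure, $2a$ is the rank of $\pi$ at $m$. Neither example has constant order at a singular point.

**Theorem B (arbitrary real index).** *Let $L$ have constant order $s$. Let $r$ be the real index at $m$, let $c=r-s$, and let $2\ell$ be the rank of $\omega_\Delta$ at $m$. Let $N$ be a submanifold with $T_mN\oplus\Delta_m=T_mM$.*

1. *The germ $L_N$ has constant order and real index $s$, and $\Delta_m(L_N)=0$. Up to $\cong$ it is independent of $N$.*
2. *There are real functions $h_j$ on $N\times\mathbb R^{2\ell+c}$, with $h_j(m)=0$ and $dh_j(m)=0$, such that*
$$L\;\cong\;\exp\Big(i\sum_{j=1}^{c-1}dh_j\wedge dy_j\Big)\big(L_N\times P_{\ell,c}\big).\tag{1}$$
*The $h_j$ can all be chosen zero if and only if the real index is constant near $m$.*
3. *Among structures of constant order, the pair $(\widehat L,L_N)$ determines $L$ up to a closed real $B$-transformation. Conversely, let $R$ be a real Dirac germ whose range at $m$ is complementary to $T_mN$, and let $L_1$ be a constant-order germ on $N$ with $\widehat{L_1}=R_N$. Then $(R,L_1)$ is such a pair.*
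4. *Let $\omega$ be a closed real two-form on $\mathbb R^{2\ell+c}$, of possibly varying rank. Then $L\cong L_N\times\mathrm{gr}(i\omega)$ if and only if $\widehat L$ is diffeomorphic to the product of $\mathrm{gr}(\omega)$ and a Poisson structure vanishing at the base point.*

Theorem 7.1 of [AR] is the case $h_j=0$ of (1).

Call $L$ *Levi-flat* if it has constant order and $D$ is involutive. A *holomorphic Poisson family* is a germ at $0\in\mathbb C^k\times\mathbb R^s$ of a smooth family
$$\sigma_t=\sum\sigma^{jl}(z,t)\,\partial_{z_j}\wedge\partial_{z_l}$$
of holomorphic Poisson bivectors with $\sigma_0(0)=0$. Isomorphisms of families are diffeomorphism germs $(z,t)\mapsto(\phi_t(z),g(t))$ that fix $0$ and are holomorphic in $z$. A family defines the complex Dirac structure
$$H_\sigma=\operatorname{span}\{\partial_{\bar z_j},\ dz_j+\sigma_t(dz_j),\ dt_l\}.$$

**Theorem C (complex Frobenius theorem).** *A germ $L$ is Levi-flat if and only if*
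$$L\;\cong\;\exp\Big(i\sum_{j=1}^{c-1}dh_j\wedge dy_j\Big)\big(H_\sigma\times P_{\ell,c}\big)\tag{2}$$
*for some holomorphic Poisson family $\sigma$ and real functions $h_j$. The family $\sigma$ is unique up to isomorphism. In particular, Levi-flat germs of constant real index are completely classified by $\ell$, $c$ and the isomorphism class of $\sigma$.*

For $r=0$ this is the classification of [Ba, BG]. For $L=E\oplus\operatorname{Ann}E$ it gives Nirenberg's theorem [N]. Unlike in [BG], nearby members of the family need not have any point of complex type; an example is $\sigma_t=t\,\partial_{z_1}\wedge\partial_{z_2}$.

**Corollary D.** *If the order vanishes at the single point $m$, then (2) holds with $c=r$ and a unique holomorphic Poisson germ $\sigma$. Up to $\cong$, the germ $L$ is induced on a submanifold of codimension $r$ in a generalized complex manifold, and no smaller codimension is possible.*

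The normal form in Theorem A(3) is essentially that of [BLM]. To my knowledge, the other statements are new outside the special cases named above. The proofs use none of the splitting or classification theorems just quoted.

## 2. Three lemmas on flows

We use standard facts about pure spinors [G]. Locally $L$ is the annihilator of a differential form $\rho$, unique up to scale, under the action $(X+\xi)\cdot\rho=\iota_X\rho+\xi\wedge\rho$. The spinor of $e^\Omega L$ is $e^{-\Omega}\wedge\rho$. Involutivity means that $d\rho=v\cdot\rho$ for some $v$. Hence, for a section $e=X+\xi$ of $L$,
$$\mathcal L_X\rho+d\xi\wedge\rho=d(e\cdot\rho)+e\cdot d\rho=\langle e,v\rangle\rho.\tag{3}$$

Lemmas 1 and 2 are versions of standard arguments; compare [Bl, BLM]. We need them with control of imaginary parts.

**Lemma 1.** *Let $\eta$ be a complex one-form and $L_\tau=e^{\tau d\eta}L$ for $\tau\in[0,1]$. Let $X_\tau+\xi_\tau$ be a smooth family of real-anchored sections of $L_\tau$ with $X_\tau(m)=0$, and let $\phi_\tau$ be the flow of $X_\tau$. Then*
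$$\phi_\tau^!L_\tau=e^{\gamma_\tau}L,\qquad \gamma_\tau=\int_0^\tau\phi_u^*\,d(\xi_u+\eta)\,du .$$

*Proof.* The flow exists near $m$ up to time 1, because $X_\tau(m)=0$. Put $\rho_\tau=e^{-\tau d\eta}\wedge\rho$. The $\tau$-derivative of $e^{\gamma_\tau}\wedge\phi_\tau^*\rho_\tau$ is
$$e^{\gamma_\tau}\wedge\phi_\tau^*(\mathcal L_{X_\tau}\rho_\tau+d\xi_\tau\wedge\rho_\tau).$$
By (3), this is a multiple of $e^{\gamma_\tau}\wedge\phi_\tau^*\rho_\tau$. So the line spanned by that form does not depend on $\tau$. ∎

**Lemma 2.** *Let $y:(M,m)\to(\mathbb R^d,0)$, and let $X_j+\xi_j$ be real-anchored sections of $L$ with $X_jy_l=\delta_{jl}$. Put $N=y^{-1}(0)$. There are a retraction $\pi:M\to N$ with $\ker d\pi(m)=\operatorname{span}\{X_j(m)\}$ and a one-form $\theta$ vanishing at the points of $N$ such that*
$$L=e^{d\theta}\pi^!L_N .$$
*The diffeomorphism $(\pi,y)$ identifies $\pi^!L_N$ with $L_N\times P_{0,d}$. Moreover:*

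* *(a) If $d=1$, then $\pi$ is the projection along the flow of $X_1$, and $\mathcal L_{X_1}\theta=\xi_1$.*
* *(b) If all $\xi_j$ are real, then $\theta$ is real.*
* *(c) If all $\operatorname{Im}\xi_j$ lie in $\operatorname{span}\{dy_l\}$ and vanish at $m$, then $\operatorname{Im}\theta=\sum_{j<d}h_j\,dy_j$ with $h_j(m)=0$ and $dh_j(m)=0$.*

*Proof.* Let $d=1$. The flow identifies $M$ with $N\times\mathbb R$ and $X_1$ with $\partial_y$. Define $\theta$ by integrating the coefficients of $\xi_1$ from $0$ to $y$. Isotropy gives $\xi_1(\partial_y)=0$. So $\theta(\partial_y)=0$ and $\iota_{\partial_y}d\theta=\xi_1$.

Thus $L'=e^{-d\theta}L$ contains $\partial_y$. Its sections are preserved by $[\partial_y,\cdot]$, which is differentiation in $y$. So $L'$ is independent of $y$. Being lagrangian and containing $\partial_y$, it equals $\pi^!L'_N=\pi^!L_N$.

For $d>1$, apply this to $y_d$ and $X_d+\xi_d$. We get $L=e^{d\theta_d}\pi_d^!L_Q$ with $Q=\{y_d=0\}$. The other $X_j$ are tangent to $Q$, so the other sections induce sections of $L_Q$. By induction $L_Q=e^{d\theta'}\pi'^!L_N$. Put $\pi=\pi'\pi_d$ and $\theta=\theta_d+\pi_d^*\theta'$. Then (b) is clear.

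For (c), the equality $\xi_d(X_d)=0$ gives $\operatorname{Im}\xi_d=\sum_{l<d}g_l\,dy_l$ with $g_l(m)=0$. Since $y_l\circ\pi_d=y_l$ for $l<d$, we obtain
$$\operatorname{Im}\theta_d=\sum_{l<d}\Big(\int_0^{y_d}g_l\Big)dy_l .$$
These coefficients vanish at $m$ together with their differentials. Now use induction. ∎

The main assertion of Lemma 2 also holds for holomorphic Dirac structures, with holomorphic functions, sections and flows. The proof is the same. The construction depends smoothly on parameters.

**Lemma 3.** *For $\tau\in[0,1]$, let $f^\tau:(M,m)\to(\mathbb R^d,0)$ be a smooth family of maps. Let $X_j^\tau+\xi_j^\tau$, $1\le j\le d$, be smooth families of real-anchored sections of $L$. Assume that the matrix $(X_j^\tau f_l^\tau)(m)$ is invertible for all $\tau$, and put $Q_\tau=(f^\tau)^{-1}(0)$. Then $L_{Q_0}\sim L_{Q_1}$. If every $\operatorname{Im}\xi_j^\tau$ pulls back to zero on $Q_\tau$, then $L_{Q_0}\cong L_{Q_1}$.*

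*Proof.* There is a unique combination $X_\tau+\xi_\tau$ of the given sections, with real function coefficients, such that $X_\tau f^\tau=-\partial_\tau f^\tau$. It vanishes at $m$. Its flow satisfies $f^\tau\circ\phi_\tau=f^0$, so $\phi_\tau(Q_0)=Q_\tau$.

Lemma 1 with $\eta=0$ gives $\phi_1^!L=e^\gamma L$, where $\gamma=\int_0^1d\phi_\tau^*\xi_\tau\,d\tau$. Pull this identity back to $Q_0$. Under the last hypothesis, the pullback of $\gamma$ is real. ∎

## 3. Proof of Theorem A

**Additivity.** A section of a product $L_1\times L_2$ has two components. Restrict them to the two factors through the base point. This takes real sections to real sections. It takes a section $e_f$ to sections of the same kind for the two restrictions of $f$. The bracket at the base point is the sum of the two resulting brackets. Conversely, sections and Hamiltonian functions on the factors pull back to the product.

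So $a$ and $b$ are additive under products. Also, $P_{a,b}$ has invariants $a$ and $b$.

**Existence.** If $b>0$, Lemma 2(b) applied to one real section with nonzero anchor splits off $P_{0,1}$.

If $a>0$, choose $f,g\in\mathcal H$ that vanish at $m$ and have $\{f,g\}(m)\ne0$. Then $X_f$ is transverse to $Q=\{g=0\}$. Let $y$ be the flow time of $X_f$ from $Q$, and apply Lemma 2(a) to $e_f$. Since $X_ff=0$, we get
$$L=e^{d\theta}\pi^!L_Q,\qquad f\circ\pi=f,\qquad \operatorname{Im}\theta=y\,df .$$

Since $X_gg=0$, the section $e_g$ induces a section of $L_Q$. This induced section is real, because $dg$ pulls back to zero on $Q$. Divide it by $X_gf$ and apply Lemma 2(b) with the function $f|_Q$. With $Q'=\{f=g=0\}$, the two steps give
$$L\cong L_{Q'}\times\mathrm{gr}(i\,dy\wedge df)=L_{Q'}\times P_{1,0}.$$

By additivity, repeating these steps gives $L\cong C\times P_{a,b}$ with $a(C)=b(C)=0$. Part (2) follows from this and additivity.

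**Uniqueness.** Take two decompositions, with factors $C_0$ and $C_1$. For $\tau=0,1$, let $f^\tau=(q,p)$ and $y^\tau$ be the resulting coordinate functions on $M$. Then $C_\tau\cong L_{Q_\tau}$, where $Q_\tau=\{f^\tau=0,\ y^\tau=0\}$.

Let $\mathcal H_0$ be the radical of $\{\cdot,\cdot\}(m)$. The components of $f^\tau$ form a basis of $\mathcal H/\mathcal H_0$. The differentials of the components of $y^\tau$ restrict to a basis of $G_m^*$. Invertible linear changes of $f^1$ and of $y^1$ do not alter $Q_1$. So we may assume
$$f_j^1-f_j^0\in\mathcal H_0,\qquad dy^1|_{G_m}=dy^0|_{G_m}.$$

Interpolate $f^\tau$, $y^\tau$ and the sections $e_{f_j^\tau}$ linearly in $\tau$. Choose also real sections $Y_j+\beta_j$ whose anchors at $m$ form a basis of $G_m$. A real section is a section $e_0$ for the Hamiltonian function $0$, so $Y_jf_l^\tau=0$.

The matrix of Lemma 3, for the maps $(f^\tau,y^\tau)$ and these $2a+b$ sections, is therefore block triangular. Its diagonal blocks are $\{f_j^0,f_l^0\}(m)$ and $Y_jy_l^0(m)$, and both are invertible. The imaginary parts of the sections are $df_j^\tau$ and $0$, which pull back to zero on $Q_\tau$. Lemma 3 gives $C_0\cong C_1$.

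**Part (3).** Let $d=\dim F_m$. Choose defining functions $y_1,\dots,y_d$ for $N$, and $d$ real-anchored sections whose anchors span $F_m$. After recombining the sections, $X_jy_l=\delta_{jl}$. Lemma 2 gives $L=e^{d\theta}(L_N\times P_{0,d})$.

In this model $F=F(L_N)\oplus T\mathbb R^d$, so $F_m(L_N)=0$. Hence $\{m\}\times\mathbb R^d$ is an integral manifold of $F$. On it, $\omega_\Delta$ is the pullback of $\operatorname{Im}d\theta$, which is closed. A smooth distribution with an integral manifold through every point is a singular foliation.

Given two choices of $N$, choose defining maps whose differentials agree on $F_m$. Interpolate them linearly and apply Lemma 3. ∎

## 4. Proof of Theorem B

### 4.1 Preliminaries

Assume that the order is constant. We recall the construction in [AR, Thm. 5.1]. The real-anchored elements of $L$ form the kernel $A$ of the surjection $L\to D$, $X+\xi\mapsto\operatorname{Im}X$. So $A$ is a real vector bundle of rank $\dim M+s$.

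The map $X+\xi\mapsto X+\operatorname{Im}\xi$ on $A$ has kernel $\operatorname{Ann}D$, of rank $s$. Its image is the Dirac structure $\widehat L$. Consequently every section of $\widehat L$ lifts to a real-anchored section of $L$, and
$$F=\Delta,\qquad r=s+\dim(\widehat L\cap TM),\qquad \widehat{e^{B+i\omega}L}=e^{\omega}\widehat L .\tag{4}$$
The construction commutes with products.

Suppose that $T_mQ+\Delta_m=T_mM$. Since $\Delta$ is smooth, this persists at nearby points of $Q$. There $E=E(L_Q)+\Delta_{\mathbb C}$, so $D=D(L_Q)+\Delta$. Since $\Delta\cap TQ\subset D(L_Q)$, we get
$$D(L_Q)=D\cap TQ.\tag{5}$$
So $L_Q$ has constant order $s$, and it is Levi-flat if $L$ is. The definitions give $\widehat{L_Q}=(\widehat L)_Q$.

**Lemma 4.** *If $L$ has constant order and $\Delta_m=0$, then $L\sim L'$ implies $L\cong L'$.*

*Proof.* It suffices to show that $e^{d\eta}L\cong L$ for every complex one-form $\eta$. For $\tau\in[0,1]$, consider the bundle map
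$$A\to T^*M,\qquad X+\xi\mapsto\operatorname{Im}(\xi+\tau\iota_Xd\eta).$$
At $m$ every element of $A$ has $X=0$. So at $m$ this map is independent of $\tau$, and it is onto because $\widehat L_m=T_m^*M$. Near $m$ it therefore has a right inverse depending smoothly on $\tau\in[0,1]$.

We obtain real-anchored sections $X_\tau+\xi_\tau$ of $e^{\tau d\eta}L$ with $\operatorname{Im}\xi_\tau=-\operatorname{Im}\eta$ and $X_\tau(m)=0$. The form $\gamma_1$ in Lemma 1 is then real. ∎

### 4.2 The proof

**Part (1).** By (5), $L_N$ has constant order $s$. Also $\Delta_m(L_N)=\Delta_m\cap T_mN=0$. So $\widehat{L_N}\cap TN=0$ near $m$, and the real index is $s$ by (4). Independence of $N$ follows from Theorem A(3) and Lemma 4.

**Part (2).** By (4), the space $\Delta_0=\widehat L_m\cap T_mM=\ker\omega_\Delta(m)$ has dimension $c$. Choose functions $y_1,\dots,y_c$ that vanish at $m$ and whose differentials restrict to a basis of $\Delta_0^*$. Consider
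$$\Psi:\widehat L\to\mathbb R^c\oplus\big(T^*M/\operatorname{span}\{dy_j\}\big),\qquad X+\alpha\mapsto(dy(X),[\alpha]).$$

Let $X+\alpha$ lie in the kernel at $m$. Then $\alpha$ is a combination of the $dy_j$, and it vanishes on $\Delta_0$ by isotropy. So $\alpha=0$. Then $X\in\Delta_0$ and $dy(X)=0$, so $X=0$. The two bundles have the same rank, so $\Psi$ is an isomorphism near $m$.

We thus obtain sections $X_j+\alpha_j$ of $\widehat L$ with $X_jy_l=\delta_{jl}$ and $\alpha_j\in\operatorname{span}\{dy_l\}$. At any point where $\dim(\widehat L\cap TM)=c$, the map $\Psi$ sends $\widehat L\cap TM$ onto $\mathbb R^c\oplus0$, so all $\alpha_j$ vanish there. Hence $\alpha_j(m)=0$, and $\alpha_j\equiv0$ if the real index is constant.

Lift these sections to $L$ and apply Lemma 2(c). With $Q=y^{-1}(0)$,
$$L\cong\exp\Big(i\sum_{j<c}dh_j\wedge dy_j\Big)(L_Q\times P_{0,c}).$$
If the real index is constant, then $h_j=0$ by Lemma 2(b).

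The space $\Delta_m(L_Q)=\Delta_m\cap T_mQ$ is a complement of $\Delta_0$ in $\Delta_m$. So it is symplectic of dimension $2\ell$, and $\widehat{L_Q}$ projects isomorphically onto $T^*Q$ near $m$. Every real function on $Q$ is therefore Hamiltonian, and $a(L_Q)=\ell$.

Theorem A gives $L_Q\cong C\times P_{\ell,0}$. Counting dimensions, $\Delta(C)=0$ at the base point. This proves (1) with $C$ in place of $L_N$. In that model, $C$ is the structure induced on the transversal $\{q=p=y=0\}$. So $C\cong L_N$ by part (1).

Finally, if all $h_j$ vanish, the right side of (1) has constant real index $s+c$.

**Part (3).** Let $L$ and $L'$ have constant order, with $\widehat L=\widehat{L'}$ and $L_N=L'_N$. We use induction on $\operatorname{codim}N$; codimension zero is trivial.

Choose a hypersurface $Q\supset N$ and a section $X+\alpha$ of $\widehat L$ with $X$ transverse to $Q$. Lift this section to $L$ and to $L'$. The lifts differ by a real one-form. So Lemma 2(a) gives
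$$L=e^{d\theta}\pi^!L_Q,\qquad L'=e^{d\theta'}\pi^!L'_Q,$$
with the same $\pi$ and with $\theta'-\theta$ real. By induction $L'_Q=e^BL_Q$ for a closed real $B$. Therefore $L'=e^{d(\theta'-\theta)+\pi^*B}L$.

Given $(R,L_1)$, apply Lemma 2(b) to $R_{\mathbb C}$. We get $R=e^{d\theta}\pi^!R_N$, with $\theta$ real and vanishing on $N$. Then $L=e^{i\,d\theta}\pi^!L_1$ has constant order, $L_N=L_1$, and $\widehat L=R$ by (4).

**Part (4).** Necessity follows from (4). Conversely, suppose that $\widehat L=R'\times\mathrm{gr}(\omega)$ on $N'\times\mathbb R^{2\ell+c}$, where $R'$ is Poisson and vanishes at the base point. Then $L$ and $L_{N'}\times\mathrm{gr}(i\omega)$ have the same real Dirac structure and induce the same structure on $N'$. Apply parts (3) and (1). ∎

## 5. A holomorphic gauge for families

Identify $\mathbb R^n$ with $\mathbb C^k$, where $n=2k$. Put
$$V=\mathbb R^n\oplus\mathbb R^{n*},\qquad \Lambda=\operatorname{span}\{\partial_{\bar z_j},dz_j\}\subset V_{\mathbb C}.$$
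For a single holomorphic Poisson bivector $\sigma$, we write $H_\sigma=\operatorname{span}\{\partial_{\bar z_j},dz_j+\sigma(dz_j)\}$. In this section $K$ is a compact subset of a Euclidean space, and the parameter $\kappa$ ranges over a neighbourhood of $K$.

**Proposition 5.** *Let $L_\kappa$ be a smooth family of complex Dirac structures on a neighbourhood $U$ of $0\in\mathbb C^k$, with $L_\kappa(0)=\Lambda$ for $\kappa\in K$. Near $\{0\}\times K$ there are smooth families of diffeomorphisms $\phi_\kappa$ fixing $0$, complex one-forms $\eta_\kappa$, and holomorphic Poisson bivectors $\sigma_\kappa$ such that*
$$L_\kappa=e^{d\eta_\kappa}\phi_\kappa^!H_{\sigma_\kappa}.$$
*We have $\sigma_\kappa(0)=0$ for $\kappa\in K$. Whenever $L_\kappa$ already has the form $H_\sigma$ on $U$, we have $\sigma_\kappa=\sigma$.*

The idea comes from Malgrange's proof of the Newlander–Nirenberg theorem [M]. We choose a gauge in which the integrability equation is elliptic with analytic coefficients, and then we complexify.

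### 5.1 Regularity with parameters

Let $\mathbb B$ be the closed unit ball and $\square$ the componentwise Laplacian. By Schauder theory [GT, Thm. 6.14], the map $u\mapsto(\square u,u|_{\partial\mathbb B})$ is an isomorphism
$$C^{2,1/2}(\mathbb B)\to C^{0,1/2}(\mathbb B)\times C^{2,1/2}(\partial\mathbb B).\tag{6}$$
We also use that composition with a fixed smooth function is a smooth map of Hölder spaces. The next lemma is an instance of the parameter trick of [An, EPS].

**Lemma 6.** *Let $\mathcal P_\kappa(u)=\mathcal P(\kappa,x,u,\nabla u,\nabla^2u)$, where $\mathcal P$ is smooth near $K\times\mathbb B\times\{0\}$, and $u$ and $\mathcal P$ take values in the same finite-dimensional space $W$. Let $\kappa\mapsto u_\kappa\in C^{2,1/2}(\mathbb B,W)$ be smooth, with $\mathcal P_\kappa(u_\kappa)=0$. For $\kappa\in K$, assume that $u_\kappa=0$ and that the linearization of $\mathcal P_\kappa$ at $0$ is $\square$.*

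* *(a) The function $u_\kappa(x)$ is smooth in $(x,\kappa)$ near $\{0\}\times K$.*
* *(b) Suppose that $W$ is complex and that $\mathcal P$ is a complex polynomial in $(u,\nabla u,\nabla^2u)$ with constant coefficients. Then, near $\{0\}\times K$, the function $u_\kappa(x)$ extends to $x\in\mathbb C^n$, smoothly in $(x,\kappa)$ and holomorphically in $x$.*

*Proof.* For $\nu\in\mathbb R^n$ with $|\nu|<\frac12$, put $g_\nu(x)=x+(1-|x|^2)\nu$. This map sends $\mathbb B$ into $\mathbb B$ and fixes $\partial\mathbb B$ pointwise. Its Jacobian determinant is $1-2\nu\cdot x\neq0$.

In $\mathcal P_\kappa$, replace $x$ by $g_\nu(x)$ and $\partial_j$ by $\sum_l(\nabla g_\nu)^{-1}_{lj}\partial_l$. The resulting operator satisfies $\mathcal P_{\kappa,\nu}(u\circ g_\nu)=\mathcal P_\kappa(u)\circ g_\nu$. Consider the problem
$$\mathcal P_{\kappa,\nu}(\tilde u)=0,\qquad \tilde u|_{\partial\mathbb B}=u_\kappa|_{\partial\mathbb B}.$$
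For $\kappa\in K$, $\nu=0$ and $\tilde u=0$, its linearization in $\tilde u$ is (6). By the implicit function theorem and compactness of $K$, it has a unique small solution $\tilde u_{\kappa,\nu}$ for $(\kappa,\nu)$ near $K\times\{0\}$. This solution depends smoothly on $(\kappa,\nu)$.

The function $u_\kappa\circ g_\nu$ is also a small solution. Hence $u_\kappa(\nu)=\tilde u_{\kappa,\nu}(0)$, which proves (a).

In case (b), the coefficients of $\mathcal P_{\kappa,\nu}$ are rational in $(x,\nu)$, and their denominators are powers of $1-2\nu\cdot x$. So the problem makes sense for small $\nu\in\mathbb C^n$ and is holomorphic in $(\nu,\tilde u)$. Its solution is then holomorphic in $\nu$, and $\tilde u_{\kappa,\nu}(0)$ is the required extension. ∎

### 5.2 The equations

We have $V_{\mathbb C}=\Lambda\oplus\bar\Lambda$. Lagrangian subspaces near $\Lambda$ are the graphs $\Lambda_\varepsilon=\{l+\varepsilon^\sharp l\}$. Here $\varepsilon\in\wedge^2\Lambda^*$, and $\varepsilon^\sharp:\Lambda\to\bar\Lambda$ is defined by $\langle\varepsilon^\sharp l,l'\rangle=\varepsilon(l,l')$.

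For sections $e_j=X_j+\xi_j$ of an isotropic subbundle over $\mathbb R^n$, expanding the bracket gives
$$\langle[e_1,e_2],e_3\rangle=\sum_{\rm cyclic}\langle\partial_{X_1}e_2,e_3\rangle .$$
Take $e_j=l_j+\varepsilon^\sharp l_j$ with constant $l_j$. The right side becomes $\sum_{\rm cyclic}(\partial_{X_1}\varepsilon)(l_2,l_3)$. So $\Lambda_\varepsilon$ is involutive exactly when the Maurer–Cartan equation
$$\bar\partial\varepsilon+\mathcal Q(\varepsilon,\nabla\varepsilon)=0\tag{7}$$
holds. Here $\mathcal Q$ is a constant complex bilinear map. The operator $\bar\partial=\sum_j d\bar z_j\wedge\partial/\partial\bar z_j$ acts on $\wedge^\bullet\Lambda^*$-valued functions, with $d\bar z_j$ regarded as an element of $\Lambda^*$.

Let $\iota_j$ be contraction with $\partial_{\bar z_j}\in\Lambda$, and put $\delta=4\sum_j\iota_j\,\partial/\partial z_j$. Then
$$\bar\partial^2=0,\qquad \bar\partial\delta+\delta\bar\partial=\square.\tag{8}$$

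For $v\in V$, put $v^\flat=\langle v,\cdot\rangle|_\Lambda$. Since $\Lambda\cap V=0$, the map $v\mapsto v^\flat$ is a real-linear isomorphism $V\to\Lambda^*$.

Let $v=Y+\beta$ be a $V$-valued function with small first derivative. It defines a local diffeomorphism $\phi=\mathrm{id}+Y$ and a new structure $\Lambda_{\varepsilon'}=\phi_*e^{d\beta}\Lambda_\varepsilon$. On fibres, $\phi_*e^{d\beta}$ is the map
$$X+\xi\mapsto(\nabla\phi)X+(\xi+\iota_Xd\beta)\circ(\nabla\phi)^{-1}.$$
Therefore $\varepsilon'\circ\phi=\Theta(\varepsilon,\nabla v)$, where $\Theta$ is a smooth function of finitely many variables, defined near $(0,0)$. It satisfies $\Theta(\varepsilon,0)=\varepsilon$.

The linear part of $\Theta(0,\nabla v)$, evaluated on $X_1+\xi_1$ and $X_2+\xi_2$ in $\Lambda$, is
$$\xi_2(\partial_{X_1}Y)-\xi_1(\partial_{X_2}Y)+d\beta(X_1,X_2).$$
This says that
$$\Theta(0,\nabla v)=\bar\partial v^\flat+O(|\nabla v|^2).\tag{9}$$

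Let $\delta^v$ and $\bar\partial^v$ be obtained from $\delta$ and $\bar\partial$ by replacing each real derivative $\partial_j$ by $\sum_l(\nabla\phi)^{-1}_{lj}\partial_l$. Thus $\delta^v(f\circ\phi)=(\delta f)\circ\phi$, and likewise for $\bar\partial^v$. Our gauge condition is
$$\mathcal G(\varepsilon,v):=\delta^v\,\Theta(\varepsilon,\nabla v)+\bar\partial^v(\delta v^\flat)=0.\tag{10}$$
This is a second-order differential equation for $v$ with values in $\Lambda^*$. It contains no composition with $\phi$, so no derivatives are lost. It has three properties.

* **(G1)** By (8) and (9), the linearization of $\mathcal G(0,\cdot)$ at $0$ is $v\mapsto\square v^\flat$.
* **(G2)** We have $\mathcal G(\varepsilon,0)=\delta\varepsilon$. This vanishes if $\Lambda_\varepsilon=H_\sigma$, because then $\iota_j\varepsilon=0$.
* **(G3)** If $v$ solves (10) for $x\mapsto\varepsilon(\lambda x)$, with $\lambda>0$, then $x\mapsto\lambda v(x/\lambda)$ solves (10) for $\varepsilon$. Indeed, each term of (10) is a function of $\nabla v$ times one derivative of a function of $(\varepsilon,\nabla v)$.

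### 5.3 Proof of Proposition 5

Near $\{0\}\times K$, write $L_\kappa=\Lambda_{\varepsilon_\kappa}$. Then $\varepsilon_\kappa(0)=0$ for $\kappa\in K$.

**Step 1: solving the gauge condition.** For small $\lambda\in\mathbb R$, put $\varepsilon_{\kappa,\lambda}(x)=\varepsilon_\kappa(\lambda x)$ on $\mathbb B$. This is smooth in all variables, and it vanishes identically for $(\kappa,\lambda)\in K\times\{0\}$.

There is a bounded real-linear operator $S:C^{0,1/2}(\mathbb B,\Lambda^*)\to C^{2,1/2}(\mathbb B,V)$ such that $\square(Sf)^\flat=f$ and the 1-jet of $Sf$ at $0$ vanishes. To construct it, solve the Dirichlet problem and subtract the affine Taylor polynomial at $0$.

The map $(\kappa,\lambda,f)\mapsto\mathcal G(\varepsilon_{\kappa,\lambda},Sf)\in C^{0,1/2}$ is smooth. On $K\times\{0\}\times\{0\}$ it vanishes, and its $f$-derivative is the identity by (G1). So it has a unique small zero $f_{\kappa,\lambda}$, depending smoothly on $(\kappa,\lambda)$ near $K\times\{0\}$.

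Apply Lemma 6(a) to $(Sf_{\kappa,\lambda})^\flat$, with parameter $(\kappa,\lambda)$. It shows that $Sf_{\kappa,\lambda}(x)$ is jointly smooth near $x=0$. Fix a small $\lambda>0$ and rescale by (G3). Near $\{0\}\times K$ we obtain a smooth family $v_\kappa$, with vanishing 1-jet at $0$, such that $\mathcal G(\varepsilon_\kappa,v_\kappa)=0$.

Let $L'_\kappa=\Lambda_{\varepsilon'_\kappa}$ be the transformed family. Then $\varepsilon'_\kappa(0)=\varepsilon_\kappa(0)$. If $L_\kappa=H_\sigma$, then (G2) and uniqueness give $v_\kappa=0$, so $L'_\kappa=L_\kappa$. It remains to prove the proposition for $L'_\kappa$.

**Step 2: analyticity.** Equation (10) says that $\delta\varepsilon'_\kappa+\bar\partial u=0$, where $u=(\delta v_\kappa^\flat)\circ(\mathrm{id}+Y_\kappa)^{-1}$. Hence $\bar\partial\delta\varepsilon'_\kappa=0$. Since $L'_\kappa$ is involutive, (7) and (8) give
$$\square\varepsilon'_\kappa+\delta\,\mathcal Q(\varepsilon'_\kappa,\nabla\varepsilon'_\kappa)=0.$$
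This equation is polynomial with constant coefficients, and its linearization at $0$ is $\square$. Every term contains exactly two derivatives. So $x\mapsto\varepsilon'_\kappa(\lambda x)$ solves the same equation on $\mathbb B$ for all small $\lambda$. This family vanishes for $(\kappa,\lambda)\in K\times\{0\}$.

Apply Lemma 6(b) and then fix a small $\lambda>0$. We conclude that $\varepsilon'_\kappa$ extends holomorphically to a fixed neighbourhood of $0$ in the complexification $\mathbb C^n$ of $\mathbb R^n$, smoothly in $\kappa$.

**Step 3: holomorphic splitting.** On $\mathbb C^n$ use linear coordinates $(z,w)$ that restrict to $(z,\bar z)$ on $\mathbb R^n$. Equation (7) persists by the identity theorem. So the extension defines holomorphic Dirac structures $\mathbf L_\kappa$. For $\kappa\in K$ we have $\mathbf L_\kappa(0)=\operatorname{span}\{\partial_{w_j},dz_j\}$.

Recombine the sections $\partial_{w_j}+(\varepsilon'_\kappa)^\sharp\partial_{w_j}$ so that their anchors satisfy $X_jw_l=\delta_{jl}$. The holomorphic version of Lemma 2 gives
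$$\mathbf L_\kappa=e^{d\theta_\kappa}\pi_\kappa^!(\mathbf L_\kappa)_{\{w=0\}}.$$
Here $\pi_\kappa$ is a holomorphic retraction onto $\{w=0\}=\mathbb C^k$, and all data are smooth in $\kappa$.

For $\kappa\in K$ we have $d\pi_\kappa(0)=dz$, and the fibre of $(\mathbf L_\kappa)_{\{w=0\}}$ at $0$ is the cotangent space. So, near $\{0\}\times K$, this induced structure is the graph of a holomorphic Poisson bivector $\sigma_\kappa$. It satisfies $\sigma_\kappa(0)=0$ for $\kappa\in K$.

The map $\phi_\kappa=\pi_\kappa|_{\mathbb R^n}:\mathbb R^n\to\mathbb C^k$ fixes $0$ and is a local diffeomorphism. At a real point, the holomorphic tangent space of $\mathbb C^n$ is $T_{\mathbb C}\mathbb R^n$. Under this identification, both $\pi_\kappa^!\mathrm{gr}(\sigma_\kappa)$ and $\phi_\kappa^!H_{\sigma_\kappa}$ equal
$$\{X+\phi_\kappa^*\xi:\ \xi\text{ of type }(1,0),\ (\phi_{\kappa*}X)^{1,0}=\sigma_\kappa(\xi)\}.$$
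Hence $L'_\kappa=e^{d\eta_\kappa}\phi_\kappa^!H_{\sigma_\kappa}$, where $\eta_\kappa$ is the pullback of $\theta_\kappa$ to $\mathbb R^n$.

If $L'_\kappa=H_\sigma$, then $\mathbf L_\kappa=\operatorname{span}\{\partial_{w_j},dz_j+\sigma(dz_j)\}$, so $\sigma_\kappa=\sigma$. ∎

## 6. Proof of Theorem C and Corollary D

A complex Dirac structure on $\mathbb R^{2k}\times\mathbb R^s$ that contains all $dt_l$ has the form $L_t\oplus\operatorname{span}\{dt_l\}$. Its anchors are tangent to the slices $t=\text{const}$. So it is the same thing as a smooth family $L_t$ of complex Dirac structures on $\mathbb R^{2k}$. Slice-preserving diffeomorphisms and two-forms act through their restrictions to the slices.

### 6.1 Existence

The model (2) has $D=\ker dt$, so it is Levi-flat.

Conversely, let $L$ be Levi-flat. By (5), so is $L_N$. In Frobenius coordinates for $D(L_N)$, the structure $L_N$ contains the $dt_l$. So it is a family $L_t$ on $\mathbb R^{2k}$.

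Since $\Delta_m(L_N)=0$, we can choose linear complex coordinates in which the range of $L_0(0)$ is $\operatorname{span}\{\partial_{\bar z_j}\}$. Then $L_0(0)=e^{\Omega_0}\Lambda$ for a constant complex two-form $\Omega_0$.

Apply Proposition 5 to $e^{-\Omega_0}L_t$, with $K=\{0\}$. It gives $L_N\sim H_\sigma$ for a holomorphic Poisson family $\sigma$. Lemma 4 improves this to $L_N\cong H_\sigma$. Now (2) follows from (1).

### 6.2 Uniqueness

In (2), $H_\sigma$ is the structure induced on the transversal $\{q=p=y=0\}$. By Theorem B(1), it suffices to show that
$$H_{\sigma'}=e^{d\eta}\Phi^!H_\sigma$$
implies that $\sigma$ and $\sigma'$ are isomorphic. As in [BG], we join them by a path and show that the path is trivial.

**Normalization.** The map $\Phi$ preserves $D$, so $\Phi(z,t)=(\phi_t(z),g(t))$. It preserves $E$ at the origin, so $\nabla\phi_0(0)$ is complex linear. Replace $\sigma$ by its pullback under the isomorphism
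$$(z,t)\mapsto\big(\nabla\phi_0(0)z+\phi_t(0),\,g(t)\big).$$
We may then assume that $g=\mathrm{id}$, $\phi_t(0)=0$ and $\nabla\phi_0(0)=I$.

Let $\eta_t$ be the restriction of $\eta$ to a slice. At the origin we have $e^{d\eta_0}\Lambda=\Lambda$. This means that $(d\eta_0)^{0,2}$ vanishes there.

**The path.** Put
$$L_{t,\tau}=e^{\tau d\eta_t}\big((1-\tau)\mathrm{id}+\tau\phi_t\big)^!H_{\sigma_t}.$$
Then $L_{0,\tau}(0)=\Lambda$ for all $\tau$. Also $L_{t,0}=H_{\sigma_t}$ and $L_{t,1}=H_{\sigma'_t}$.

Apply Proposition 5 with $K=\{0\}\times[0,1]$. We obtain a smooth family $\sigma_{t,\tau}$ with $\sigma_{t,0}=\sigma_t$, $\sigma_{t,1}=\sigma'_t$ and $\sigma_{0,\tau}(0)=0$. Composing the equivalences gives
$$H_{\sigma_{t,\tau}}=e^{d\mu_{t,\tau}}\psi_{t,\tau}^!H_{\sigma_t},\qquad \psi_{t,\tau}(0)=0,\tag{11}$$
for smooth families of one-forms $\mu$ and diffeomorphisms $\psi$.

**Triviality of the path.** We now work on $\mathbb C^k$, with $(t,\tau)$ as smooth parameters. The structure $H_{\sigma_{t,\tau}}$ has the spinor obtained by applying the exponential of contraction with $\sigma_{t,\tau}$ to $dz_1\wedge\dots\wedge dz_k$. It has the form
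$$\rho=dz_1\wedge\dots\wedge dz_k+(\text{holomorphic forms of lower degree}).$$
By (11), $\rho$ is a nonzero multiple of $e^{-d\mu}\wedge\psi^*\rho_{t,0}$. Differentiating in $\tau$ gives
$$\partial_\tau\rho\equiv\mathcal L_X\rho+d\xi\wedge\rho,\tag{12}$$
where $X=(\nabla\psi)^{-1}\partial_\tau\psi$ and $\xi=\iota_Xd\mu-\partial_\tau\mu$. The sign $\equiv$ means equality modulo function multiples of $\rho$. Note that $X(0)=0$.

The part of (12) of type $(k,2)$ gives $\bar\partial\xi^{0,1}=0$. By the Dolbeault lemma on a smaller polydisc, $\xi^{0,1}=\bar\partial f$. The usual proof by Cauchy integrals gives $f$ smooth in the parameters. Replacing $\xi$ by $\xi-df$ does not change (12), so we may assume that $\xi$ has type $(1,0)$.

Then $X+\xi$ differs from the $(1,0)$-vector field
$$Z=X^{1,0}-\sigma_{t,\tau}(\xi)$$
by a section of $H_{\sigma_{t,\tau}}$. By (3), equation (12) becomes $\partial_\tau\rho\equiv\mathcal L_Z\rho$. Its part of type $(k-1,1)$ is
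$$\bar\partial\big(\iota_Z(dz_1\wedge\dots\wedge dz_k)\big)=0.$$
So $Z$ is holomorphic in $z$. It vanishes at $(z,t)=(0,0)$ for all $\tau$.

The flow $\chi_\tau$ of $-(Z+\bar Z)$ therefore exists near $(0,0)$ up to time 1. It fixes that point, is holomorphic in $z$, and is smooth in $t$. Since $\mathcal L_{\bar Z}\rho=0$, the line spanned by $\chi_\tau^*\rho_{t,\tau}$ does not depend on $\tau$. Hence $\chi_1$ is an isomorphism from $\sigma$ to $\sigma'$.

The classification for constant real index now follows from Theorem B(2). This proves Theorem C. ∎

### 6.3 Proof of Corollary D

If $D_m=T_mM$, then $D=TM$ near $m$. So Theorem C applies with $s=0$ and $c=r$.

Add coordinates $u_1,\dots,u_r$ and consider the generalized complex structure
$$H_\sigma\times P_{\ell,0}\times\mathrm{gr}\Big(i\sum_{j=1}^r du_j\wedge dy_j\Big).$$
Put $h_r=0$. The structure induced on $\{u_j=h_j,\ 1\le j\le r\}$ is the model (2). The codimension is minimal, because a submanifold of codimension $d$ in a generalized complex manifold has real index at most $d$ [AR, §3]. ∎

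## 7. Sharpness

**The functions $h_j$ are needed, even in order zero.** On $\mathbb C\times\mathbb R^2$, put $x=\operatorname{Re}z$ and
$$L=e^{i\,d(xy_2)\wedge dy_1}(H_0\times P_{0,2}).$$
Here $\Delta=T\mathbb R^2$ and $\omega_\Delta=x\,dy_2\wedge dy_1$. The real index is $2$ on $\{x=0\}$ and $0$ elsewhere. The leaf through the origin carries the zero form. So a decomposition $L\cong L_N\times\mathrm{gr}(i\omega)$ would have $\omega=0$, and hence constant real index. No such decomposition exists.

**Without constant order, one cannot always split along $\Delta_m$.** Following [AR, §6.1], take
$$E=\operatorname{span}\{\partial_x,\ \partial_y+iy\,\partial_u\}\quad\text{on }\mathbb R^3,\qquad L=E\oplus\operatorname{Ann}E .$$
Then $\dim\Delta=2$ on $\{y=0\}$ and $\dim\Delta=1$ elsewhere. A two-dimensional factor $\mathrm{gr}(\Omega)$ at the origin would force $\dim\Delta\ge2$ nearby. So there is none, even up to $\sim$. This is why Theorem A is stated in terms of germs of sections.

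We do not classify the transverse factor when $D$ is not involutive. That problem contains the local classification of CR structures.

## References

[AB] M. Abouzaid, M. Boyarchenko, *Local structure of generalized complex manifolds*, J. Symplectic Geom. 4 (2006).

[A1] D. Aguero, *On complex Lie algebroids with constant real rank*, SIGMA 21 (2025), 044.

[A2] D. Aguero, *On the geometry of complex Poisson bivectors*, arXiv:2506.18097.

[AR] D. Aguero, R. Rubio, *Complex Dirac structures: invariants and local structure*, Comm. Math. Phys. 396 (2022), 623–646.

[An] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

[Ba] M. Bailey, *Local classification of generalized complex structures*, J. Differential Geom. 95 (2013).

[BCL] M. Bailey, G. Cavalcanti, J. van der Leer Durán, *A neighbourhood theorem for submanifolds in generalized complex geometry*, arXiv:1906.12069.

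[BG] M. Bailey, M. Gualtieri, *Local analytic geometry of generalized complex structures*, arXiv:1403.6909.

[Bl] C. Blohmann, *Removable presymplectic singularities and the local splitting of Dirac structures*, Int. Math. Res. Not. (2017).

[BLM] H. Bursztyn, H. Lima, E. Meinrenken, *Splitting theorems for Poisson and related structures*, J. Reine Angew. Math. 754 (2019).

[EPS] J. Escher, J. Prüss, G. Simonett, *A new approach to the regularity of solutions for parabolic equations*, in: Evolution Equations, Dekker, 2003.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[G] M. Gualtieri, *Generalized complex geometry*, Ann. of Math. 174 (2011).

[M] B. Malgrange, *Sur l'intégrabilité des structures presque-complexes*, Symposia Mathematica II, Academic Press, 1969.

[N] L. Nirenberg, *A complex Frobenius theorem*, Courant Institute, New York University, 1958.

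[W] A. Weinstein, *The local structure of Poisson manifolds*, J. Differential Geom. 18 (1983).
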